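\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WF}{WF}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QME}{\mathsf{QME}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}

\title[Quantum BFV operators in pAQFT]{Quantum BFV operators and the bulk--boundary correspondence in perturbative algebraic quantum field theory}
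\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rejzner and Schiavina showed that a smoothened boundary adds a BFV correction to the quantum BV operator of perturbative algebraic quantum field theory (pAQFT). We strengthen this to a quantum BV-BFV correspondence, valid for renormalised local interactions and to all orders in $\hbar$ and the coupling. The incoming and outgoing boundary charges each satisfy an off-shell Maurer--Cartan equation, with an explicit curvature localised at the corners. The bulk BV operator extends to a differential on a canonical flat deformation of the free local algebra, and the resulting net satisfies Einstein causality and the homotopy time-slice axiom. Each bulk dg algebra is quasi-isomorphic to a BFV algebra, which on a causal cylinder is the whole quantised algebra of Cauchy data. On causal cylinders we also prove a gluing law, and show that the BFV operator quantises the boundary action of Cattaneo, Mnev and Reshetikhin to all orders in the coupling.
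\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The observables of a gauge theory have two cohomological descriptions. The Batalin--Vilkovisky (BV) formalism works with fields on spacetime, and the Batalin--Fradkin--Vilkovisky (BFV) formalism works with their initial data. In the programme of Cattaneo, Mnev and Reshetikhin (CMR) \cite{CMR14,CMR18}, the first is attached to the bulk of a manifold and the second to its boundary. A quantisation that respects this picture ought to provide:
\begin{enumerate}
\item for each boundary component, a square-zero operator quantising the boundary action;
\item a bulk amplitude that is closed for these operators and compatible with gluing;
\item an identification of the bulk and boundary cohomologies of observables, when the dynamics is hyperbolic.
\end{enumerate}

On Lorentzian spacetimes, renormalised BV quantisation is available through perturbative algebraic quantum field theory (pAQFT) \cite{Hol08,FR13,Fro19}. Boundaries were brought into this framework by Rejzner and Schiavina \cite{RS26}. In their approach a compactly supported interaction $V$ obeys a \emph{modified} quantum master equation $\QME(V)+J=0$, where $J$ is supported on a smoothened boundary. Their main result \cite[Theorems 4.14 and 4.16]{RS26} turns this into an operator equation for the S-matrix $S$, and computes the free BV operator $Q_0$ transported along the M\o ller map $R$:
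\begin{equation}\label{e:RS}
R^{-1}Q_0R(F)=s_VF+\frac{i}{\hbar}\left(J\star_VF-J\cdot F\right).
\end{equation}
Here $s_V=Q_0+\{V,\cdot\}-i\hbar\triangle^{\mathrm{ren}}_V$ is the bulk BV operator and the second summand is the BFV correction.

This stops short of (1)--(3). The operator \eqref{e:RS} is nilpotent because it is conjugate to $Q_0$, and nilpotency of the boundary charge for general theories is left as an expectation \cite[Section 5.4]{RS26}. For local interactions the product $\star_V$ is not known to close, so \eqref{e:RS} is defined only implicitly and there is no bulk algebra for it to act on. The explicit match with the CMR operator is proved for Abelian Yang--Mills theory at leading order \cite[Theorem 5.8]{RS26}. Gluing and corners are deferred.

In this paper we establish (1)--(3) in renormalised perturbation theory, starting from the modified quantum master equation. Divide the boundary term in any way into an outgoing and an incoming part, $J=J_++J_-$. Let $q_+$ and $q_-$ be the advanced and the retarded interacting field of $J_+$ and $J_-$ respectively. We prove the off-shell identities (Theorem \ref{thm:BFV})
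\begin{equation}\label{e:intro}
Q_0S+\frac{i}{\hbar}(q_+\star S+S\star q_-)=0,\qquad Q_0q_--\frac{i}{\hbar}q_-\star q_-=C,
\end{equation}
and a similar one for $q_+$. The curvature $C$ is explicit and is localised at the corner between the two parts. It vanishes when there is no corner.

For the bulk we attach to each causally convex open set $O$ the algebra
\[
\fA_V(O)=\fA(\Jcal^-(O))\ \cap\ S^{-1}\star\fA(\Jcal^+(O))\star S,
\]
where $\fA(\cdot)$ is the free off-shell net. This is a flat deformation of $\fA(O)$ in which the M\o ller images of multilocal functionals are dense (Theorem \ref{thm:algebra}), so it serves as a renormalised version of $\star_V$. Away from the boundary, $s_V$ extends to a differential $D$ on it (Theorem \ref{thm:bulk}), independently of the smoothening (Theorem \ref{thm:smoothening}). As a consequence, every theory without bulk anomaly, on any globally hyperbolic spacetime, defines a net of dg algebras obeying Einstein causality and the homotopy time-slice axiom (Corollary \ref{cor:net}).

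Our central result is that restriction to solutions is a quasi-isomorphism of dg algebras (Theorem \ref{thm:main}). Consider for instance a spatially compact causal cylinder, and let $Q_0$ be the Koszul differential. Then $q_\pm$ restrict to elements $\Omega_\pm$ of the quantised algebra of Cauchy data $\ol\fA$, and
\[
\Omega_\pm\star\Omega_\pm=0,\qquad H^\bullet\big(\fA_V(O),D\big)\cong H^\bullet\Big(\ol\fA,\tfrac{1}{i\hbar}[\Omega_-,\cdot]_\star\Big)
\]
for every bulk neighbourhood $O$ of a Cauchy surface (Theorem \ref{thm:cylinder}). These data glue (Proposition \ref{prop:gluing}), and the classical limit of $\Omega_-$ is the CMR boundary action of the nonlinear theory (Theorem \ref{thm:CMR}).

We build on several earlier works besides \cite{RS26}. On-shell nilpotency of the interacting BRST charge on compact Cauchy surfaces is due to Hollands \cite{Hol08} and Taslimi Tehrani \cite{TT17}. The idea of twisting $Q_0$ off-shell by the past part of the cutoff term, and the action of the twisted operator on interacting fields, are due to Fr\"ob \cite{Fro19}. Chilian and Fredenhagen proved the time-slice axiom on-shell for interacting scalar fields \cite{CF09}, and cochain-level versions are known for free theories \cite{BBS20,BMS24,HRV23}. For interacting theories, multilocal observables are known to form a factorization algebra \cite{GR22}. To our knowledge the curvature equation in \eqref{e:intro}, the flatness of $\fA_V(O)$, the homotopy time-slice axiom for renormalised interacting gauge theories, and the bulk--boundary quasi-isomorphism are new. Section \ref{sec:BRST} gives a closer comparison.

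\medskip
\noindent\textbf{Overview of the strategy.} The curvature equation comes from applying the anomalous Master Ward Identity to $J_-$ alone. Since $J_-$ is odd, its time-ordered square vanishes while its $\star$-square survives, and locality confines all other terms to the corner. The cohomological statements rest on flatness. Conjugation by the S-matrix of a suitably truncated interaction, a device we take from \cite{CF09}, lifts every free observable in $O$ to $\fA_V(O)$ \emph{without enlarging $O$}. Quasi-isomorphisms can then be tested at zero coupling, where there is an explicit homotopy.

\section{Preliminaries and Background}

We fix conventions and state the results from the literature on which the proofs depend. Commutators are graded, and the Koszul sign rule is in force.

\subsection{Regions and functionals}

Let $M$ be an oriented globally hyperbolic spacetime. Causal and chronological futures and pasts are denoted by $\Jcal^\pm$ and $I^\pm$. For subsets of $M$ we write
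\[
K\gtrsim K'\iff K\cap\Jcal^-(K')=\emptyset\iff\Jcal^+(K)\cap K'=\emptyset .
\]
A \emph{region} is a causally convex open set $O$. The sets $\Jcal^\pm(O)$ are then open, and their intersection is $O$. For compact $K,K'$, the sets $\Jcal^\pm(K)$ are closed and $\Jcal^+(K)\cap\Jcal^-(K')$ is compact. We write $O'\Subset O$ if $O'$ is a region with compact closure in $O$. Every compact subset of $O$ lies in some $O'\Subset O$: take $I^+(K)\cap I^-(K)$ for a compact neighbourhood $K\subset O$ of it. An inclusion of regions $O'\subset O$ is \emph{Cauchy} if $O'$ contains a Cauchy surface of $O$.

The fields $\ph$, ghosts and non-minimal sector included, are sections of a graded vector bundle. Their antifields are $\ph^\ddagger$, and $\Phi=(\ph,\ph^\ddagger)$. \emph{Degree} means ghost degree, and the \emph{antifield number} of a monomial is the number of antifields in it.

\begin{definition}
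The space $\Fcal$ consists of the polynomials $F=\sum_n\langle t_n,\Phi^{\otimes n}\rangle$ whose kernels are compactly supported, graded symmetric distributions such that $\WF(t_n)$ contains no tuple of covectors lying all in the closed forward, or all in the closed backward, light cone. The support of $F$ is the smallest closed set $K$ with $\supp t_n\subset K^n$ for all $n\geq1$. We denote by $\Fcal(U)$ the functionals supported in $U\subset M$, and set
\[
\fA(U)\doteq\Fcal(U)[\hbar][[\lambda]],\qquad\fA\doteq\fA(M),
\]
with completions taken in each degree.
\end{definition}

A series, possibly with coefficients in $\Fcal[\hbar,\hbar^{-1}]$, is \emph{supported in $U$} if all its coefficients are. A functional with empty support is constant, so it vanishes if its degree is nonzero.

Let $\fL\subset\fA$ consist of the series of local functionals supported in some compact set, and let $\supp F$ be the smallest such set. An \emph{interaction} is an element of $\lambda\fL$ of degree $0$ with no constant term. The \emph{multilocal functionals} $\fM(U)$ are the finite sums of graded symmetric products of elements of $\fL$ supported in $U$, and $\fM\doteq\fM(M)$.

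We need to cut local functionals. If $F\in\fL$ has homogeneous components $F_n$ in $\Phi$ and $\chi\in C^\infty(M)$, put
\[
F[\chi]\doteq\sum_{n\geq1}\frac1n\int_M\chi\,\Phi^a\frac{\delta F_n}{\delta\Phi^a}.
\]
This is bilinear in $F$ and $\chi$, and $\supp F[\chi]\subset\supp F\cap\supp\chi$. If $F$ has no constant term, then $F[1]=F$.

\subsection{Free BV theory}

The antifield-free quadratic Lagrangian $L_{00}$ is assumed to have a Green hyperbolic Euler--Lagrange operator $P$ with a Hadamard two-point function. We assume that the Green functions $\Delta^{R/A}$ have the usual wavefront relation: it relates a nonzero covector only to itself or, if it is null, to its parallel transports along its null geodesic. We put $\Delta=\Delta^R-\Delta^A$.

The two-point function defines the Wick star product $\star$, for which antifields are spectators. We use the following standard properties (\cite{HW01}, see also \cite[Section 2]{CF09}). Each $\fA(U)$ is a subalgebra. Commutators equal $i\hbar$ times the Peierls bracket $\lfloor\cdot,\cdot\rfloor$ modulo $\hbar^2$, and vanish for causally disjoint supports. The product is sequentially continuous for the H\"ormander topology. In that topology each $X\in\Fcal$ is the limit of a sequence of polynomials in smoothly smeared fields and antifields, supported in any prescribed neighbourhood of $\supp X$.

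The free BV operator is $Q_0=\delta_0+\gamma_0$. Here $\delta_0$ is the Koszul differential, given on smeared fields by $\delta_0\ph^\ddagger(v)=\ph(Pv)$ and $\delta_0\ph(u)=0$. The derivation $\gamma_0$ is induced by a linear differential operator and preserves antifield number. As usual, $Q_0$ is required to be a square-zero derivation of $\star$. This covers both free-interacting splittings of \cite{RS26}. In the \emph{minimal splitting}, all antifield dependence is placed in the interaction and $\gamma_0=0$, so the requirement is automatic. We never put a cutoff in $Q_0$.

Let $\Ical\subset\Fcal$ be the space of functionals that vanish when $P\ph=0$ and $\ph^\ddagger=0$, and let $\Ical(O)=\Ical\cap\Fcal(O)$.

\begin{lemma}\label{lem:free}
The space $\Ical[\hbar]$ is a $Q_0$-stable two-sided $\star$-ideal containing the image of $\delta_0$. For every region $O$ the complex $(\Ical(O),Q_0)$ is acyclic. If $O'\subset O$ is Cauchy, then $\Fcal(O)=\Fcal(O')+\Ical(O)$, and $\Fcal(O')\to\Fcal(O)$ is a quasi-isomorphism.
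\end{lemma}

This is a variant of results in \cite{CF09,BMS24,HRV23}; we prove it in Appendix \ref{app}. To pass to nonzero coupling we use an elementary fact. Call a $\CC[[\lambda]]$-module \emph{topologically free} if it is torsion-free and $\lambda$-adically separated and complete.

\begin{lemma}\label{lem:adic}
A $\CC[[\lambda]]$-linear map of complexes of topologically free modules is a quasi-isomorphism if its reduction modulo $\lambda$ is.
\end{lemma}
\begin{proof}
The cone is topologically free and acyclic modulo $\lambda$. A cocycle $z$ in it can therefore be written as $dy_0+\lambda z_1$, and $dz_1=0$ because there is no torsion. Iterating gives $z=d\sum_n\lambda^ny_n$.
\end{proof}

\subsection{Time ordering and M\o ller maps}

From now on
\[
\kappa\doteq i/\hbar,\qquad\Ad_U(Y)\doteq U\star Y\star U^{-1}.
\]
Fix a renormalised time ordering $\TT\colon\fM\to\fA$. The S-matrix, and the retarded and advanced M\o ller maps of an interaction $V$, are
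\[
S(F)\doteq\TT e^{\kappa F},\qquad R_V(F)\doteq S(V)^{-1}\star\TT(e^{\kappa V}F),\qquad A_V\doteq\Ad_{S(V)}\circ R_V .
\]
In generating functions, the arguments are local functionals multiplied by auxiliary formal parameters of the opposite degree. Epstein--Glaser renormalisation \cite{BF00,HW02,BDF09,Hol08} provides $\TT$ with the following properties.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\TT$ preserves degree and antifield number, maps $\fM(U)$ to $\fA(U)$, and is the pointwise product modulo $\hbar$. If the $F_j$ are linear, then $\TT(F_1\cdots F_n)-F_1\cdots F_n$ is a polynomial of lower order in the $F_j$.
\item\label{T2} If $\supp F\gtrsim\supp H$, then for every $G$
\[
S(F+G+H)=S(F+G)\star S(G)^{-1}\star S(G+H).
\]
\item\label{T3} $S(F)=\exp_\star(\kappa\TT^c(F))$, where $\TT^c(F)$ has no negative powers of $\hbar$ (\cite{DF01}, \cite[Theorem 1]{Fro19}). Hence $\Ad_{S(V)}$ is an automorphism of $\fA$, and $R_V,A_V$ take values in $\fA$. Modulo $\hbar$, $R_V$ is the pullback by the classical retarded M\o ller map $r_V$, which sends free solutions to formal solutions of the interacting equations \cite{DF04}.
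\item\label{T4} The anomalous Master Ward Identity holds \cite{BD08,Hol08,FR13,Fro19}:
\[
Q_0S(F)=\kappa\,\TT\big(\QME(F)\,e^{\kappa F}\big),\qquad\QME(F)=\sum_{n\geq1}\frac{1}{n!}\ell_n(F,\dots,F).
\]
The maps $\ell_n\colon\fL^n\to\fL$ are multilinear, graded symmetric and of degree $1$, with $\supp\ell_n(F_1,\dots,F_n)\subset\bigcap_j\supp F_j$. Modulo $\hbar$ one has $\QME(F)=Q_0F+\frac12\{F,F\}$.
\end{enumerate}
When $V$ is fixed we write $S,R,A$ for $S(V),R_V,A_V$. The next lemma is the off-shell form of a familiar consequence of \ref{T2} \cite{BF00}.

\begin{lemma}\label{lem:relS}
The series $S(V)^{-1}\star S(V+W)$ does not change if one adds to $V$ an interaction supported outside $\Jcal^-(\supp W)$. It is supported in
\[
\Jcal^-(\supp W)\cap(\supp V\cup\supp W).
\]
The same holds for $S(V+W)\star S(V)^{-1}$, with $\Jcal^+$ in place of $\Jcal^-$.
\end{lemma}
\begin{proof}
The invariance is a rearrangement of \ref{T2}. It allows us to replace $V$ by $V[\psi]$, where $\psi=1$ near $\Jcal^-(\supp W)$ and $\psi=0$ near any given point outside this closed set. The support statement then follows from \ref{T1}. The second case is symmetric.
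\end{proof}

Differentiating in $W$ gives the corresponding statements for $R_V(F)$ and $A_V(F)$, with $F$ multilocal.

\subsection{Ward identities}

Given an interaction $V$, we \emph{define}
\[
J\doteq-\QME(V),\qquad N\doteq\supp J\subset\supp V,
\]
and call $N$ the \emph{smoothened boundary}. The modified quantum master equation of \cite{RS26} says that $N$ lies where the cutoff of $V$ varies. By \ref{T4}, two interactions satisfy
\begin{equation}\label{e:Jlocal}
\supp(J'-J)\subset\supp(V'-V).
\end{equation}
The bulk BV operator $s_V$ on $\fM$ is defined by
\[
s_Ve^{\kappa F}\doteq\kappa\big(\QME(V+F)-\QME(V)\big)e^{\kappa F}.
\]
It preserves $\fL$ and does not enlarge supports. We also set
\[
\rho(F,G)\doteq R(F)\star R(G)-R(FG).
\]
Differentiating \ref{T2} shows that
\begin{equation}\label{e:rho}
\rho(F,G)=0\quad\text{if }F\in\fM(K),\ G\in\fM(K'),\ K\gtrsim K'.
\end{equation}
The following lemma contains \eqref{e:RS}, in the form that makes sense for local interactions, and the consistency condition of \cite{Hol08,Fro19}.

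\begin{lemma}\label{lem:Ward}
We have $Q_0S=-\kappa\,S\star R(J)$ and $s_VJ=0$. For every $F\in\fM$,
\begin{equation}\label{e:Ward}
Q_0R(F)=R(s_VF)+\kappa\,\rho(J,F).
\end{equation}
\end{lemma}
\begin{proof}
Expanding \ref{T4} around $V$ gives
\[
Q_0\big(S\star R(F)\big)=S\star R(s_VF-\kappa JF).
\]
The case $F=1$ is the first claim, and the Leibniz rule then yields \eqref{e:Ward}. For $F=J$ the left-hand side vanishes because $Q_0^2S=0$, while $JJ=0$ because $J$ is odd. Thus $R(s_VJ)=0$. On $\fL$ the map $R$ is the identity modulo $(\hbar,\lambda)$, hence injective.
\end{proof}

\section{Interacting algebras in pAQFT}

The formula $F\star_VG=R^{-1}(R(F)\star R(G))$ of \cite{HR20} is not available for local functionals, because the product on the right need not lie in the image of $R$. We enlarge that image by keeping only its causal support properties. In this section $V$ is any interaction.

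\begin{definition}
The \emph{interacting algebra} of a region $O$ is
\[
\fA_V(O)\doteq\big\{Y\in\fA(\Jcal^-(O))\ \big|\ \Ad_S(Y)\in\fA(\Jcal^+(O))\big\}.
\]
\end{definition}

This is a subalgebra of $\fA$, and it grows with $O$. To produce elements of it, write $\alpha_W\doteq\Ad_{S(W)}^{-1}$.

\begin{definition}
Let $X\in\Fcal(O)[\hbar]$. Let $\chi\in C^\infty(M)$ equal $1$ near $\Jcal^+(\supp X)$, with $\supp\chi\subset\Jcal^+(O)$. We call
\[
X_V^\chi\doteq\alpha_{V[1-\chi]}(X)
\]
a \emph{dressing of $X$ in $O$}.
\end{definition}

Such a $\chi$ exists because $\Jcal^+(\supp X)$ is closed and $\Jcal^+(O)$ is open.

\begin{lemma}\label{lem:dressing}
Let $K$ be compact and $X\in\fA(K)$. If $W,W'$ are interactions supported outside $\Jcal^+(K)$, and $\supp(W'-W)\gtrsim K$, then $\alpha_W(X)=\alpha_{W'}(X)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:relS}, $U=S(W')\star S(W)^{-1}$ is supported in the intersection of $\Jcal^+(\supp(W'-W))$ and $\supp W\cup\supp W'$. The first set misses $\Jcal^-(K)$ and the second misses $\Jcal^+(K)$. Hence $U$ commutes with $X$, and $\alpha_{W'}(X)=\alpha_W(U^{-1}\star X\star U)=\alpha_W(X)$.
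\end{proof}

\begin{theorem}\label{thm:algebra}
Let $O$ be a region.
\begin{enumerate}[label=(\roman*)]
\item $\fA_V(O)$ is topologically free and contains all dressings in $O$. Evaluation at $\lambda=0$ induces an algebra isomorphism
\[
\fA_V(O)/\lambda\fA_V(O)\cong\Fcal(O)[\hbar].
\]
Every element of $\fA_V(O)$ has the form $\sum_n\lambda^nY_n$, where $Y_n$ is a dressing in some $O_n\Subset O$.
\item If $O_1,O_2$ are causally disjoint regions, then $[\fA_V(O_1),\fA_V(O_2)]_\star=0$.
\item $R(\fM(O))$ is contained in $\fA_V(O)$. It is dense there for the topology of weak convergence of the kernels of each coefficient.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The defining conditions are $\lambda$-adically closed, and they hold for $\lambda Y$ if and only if they hold for $Y$. So $\fA_V(O)$ is topologically free, and evaluation at $\lambda=0$ has kernel $\lambda\fA_V(O)$. Since $S=1$ modulo $\lambda$, its image consists of functionals supported in $\Jcal^-(O)\cap\Jcal^+(O)=O$.

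Let $X_V^\chi$ be a dressing in $O$, and $K=\supp X$. Choose $\psi$ equal to $1$ near $\Jcal^-(K)$ and supported in $\Jcal^-(O)$. Lemma \ref{lem:dressing} gives
\[
X_V^\chi=\alpha_{V[(1-\chi)\psi]}(X)\in\fA(\Jcal^-(O)).
\]
On the other hand, $\Ad_S(X_V^\chi)=\Ad_U(X)$ with $U=S(V)\star S(V[1-\chi])^{-1}$. By Lemma \ref{lem:relS}, $U$ is supported in $\Jcal^+(\supp V[\chi])\subset\Jcal^+(O)$. Thus $X_V^\chi\in\fA_V(O)$. It equals $X$ modulo $\lambda$, which proves surjectivity.

The leading coefficient of any $Y\in\fA_V(O)$ is supported in some $O_0\Subset O$. Subtract a dressing of it in $O_0$, divide by $\lambda$, and repeat. This gives the expansion.

(ii) By (i) it is enough to consider dressings $(X_j)_V^{\chi_j}$ in $O_j$, for $j=1,2$. Put $W=V[(1-\chi_1)(1-\chi_2)]$. The difference $V[1-\chi_1]-W$ is supported in $\Jcal^+(O_2)$, which misses $\Jcal^-(O_1)$. Lemma \ref{lem:dressing} gives $(X_1)_V^{\chi_1}=\alpha_W(X_1)$, and likewise $(X_2)_V^{\chi_2}=\alpha_W(X_2)$. These commute because $X_1$ and $X_2$ do.

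(iii) The inclusion follows from Lemma \ref{lem:relS}. We prove density modulo $\lambda^n$ by induction, the case $n=0$ being trivial. Let $\mathcal C$ be the closure of the image of $R(\fM(O))$ in $\fA/\lambda^n\fA$. By the inductive hypothesis, $\mathcal C$ contains the image of $\lambda\fA_V(O)$.

If $X$ is a polynomial in fields and antifields smeared in $O$, then $X=\TT F$ for some $F\in\fM(O)$, by \ref{T1}. By (i), $X_V^\chi-R(F)\in\lambda\fA_V(O)$, so $X_V^\chi\in\mathcal C$. A general $X\in\Fcal(O)[\hbar]$ is the limit of a sequence of such polynomials, supported in a fixed compact subset of $O$. Use one $\chi$ for the whole sequence. Sequential continuity of $\star$ then gives $X_V^\chi\in\mathcal C$. By (i), these dressings and $\lambda\fA_V(O)$ together span $\fA_V(O)$.
\end{proof}

\begin{remark}
The theorem says that the interacting product closes on a completion of $R(\fM(O))$, and that this completion has exactly the size of the free algebra. It does not give a canonical extension of the map $R$ to all of $\Fcal$, and we will not need one.
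\end{remark}

\section{BV-BFV with corners}

\subsection{The quantum BFV master equation}

\begin{definition}
A \emph{decomposition} of the boundary term is an equality $J=J_++J_-$, with $J_\pm\in\lambda\fL$ of degree $1$. Its \emph{corner} is the compact set
\[
Z\doteq\Jcal^+(\supp J_+)\cap\Jcal^-(\supp J_-).
\]
The \emph{boundary charges}, the \emph{corner term} and the \emph{twisted BV operator} are
\begin{gather*}
q_+\doteq A(J_+),\qquad q_-\doteq R(J_-),\\
C\doteq R(s_VJ_-)+\kappa\,\rho(J_+,J_-),\qquad D\doteq Q_0-\kappa[q_-,\cdot]_\star .
\end{gather*}
\end{definition}

The operator $D$ is a derivation of $\fA$, equal to $Q_0$ modulo $\lambda$. Corners arise, for example, whenever a connected boundary is cut into two nonempty parts.

\begin{theorem}\label{thm:BFV}
For every interaction and every decomposition,
\begin{subequations}
\begin{gather}
Q_0S+\kappa\,(q_+\star S+S\star q_-)=0,\label{e:mQME}\\
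Q_0q_--\kappa\,q_-\star q_-=C,\qquad Q_0q_++\kappa\,q_+\star q_+=-\Ad_S(C),\label{e:MC}\\
D^2=-\kappa[C,\cdot]_\star,\qquad DC=0,\label{e:curved}\\
\Ad_S\circ D=\big(Q_0+\kappa[q_+,\cdot]_\star\big)\circ\Ad_S.\label{e:adv}
\end{gather}
\end{subequations}
Moreover, $C\in\fA_V(U)$ for every region $U\supset Z$, and $C=0$ if $Z=\emptyset$.
\end{theorem}
\begin{proof}
Equation \eqref{e:mQME} is the first claim of Lemma \ref{lem:Ward}, since $S\star R(J_+)=q_+\star S$. The same claim gives $Q_0\Ad_S(Y)=\Ad_S(Q_0Y-\kappa[R(J),Y]_\star)$, which is \eqref{e:adv}.

Take $F=J_-$ in \eqref{e:Ward}. As $J_-J_-=0$, we have $\rho(J_-,J_-)=q_-\star q_-$, and the first equation in \eqref{e:MC} follows. Now apply $Q_0$ to \eqref{e:mQME}, and eliminate $Q_0S$ using \eqref{e:mQME} again. The two terms containing $q_+\star S\star q_-$ cancel, leaving
\[
(Q_0q_++\kappa\,q_+\star q_+)\star S+S\star(Q_0q_--\kappa\,q_-\star q_-)=0 .
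\]
This is the second equation in \eqref{e:MC}. Since $q_-$ is odd,
\begin{align*}
D^2&=-\kappa[Q_0q_-,\cdot]_\star+\kappa^2[q_-\star q_-,\cdot]_\star=-\kappa[C,\cdot]_\star,\\
Q_0C&=\kappa[q_-,Q_0q_-]_\star=\kappa[q_-,C]_\star,
\end{align*}
which proves \eqref{e:curved}.

It remains to localise $C$. It has no negative powers of $\hbar$, because $2q_-\star q_-$ is a commutator. From $s_VJ=0$ we get $s_VJ_-=-s_VJ_+$, so
\[
\supp s_VJ_-\subset\supp J_-\cap\supp J_+\subset Z.
\]
Let $\zeta\in C_c^\infty(U)$ equal $1$ near $Z$. A point of $\supp J_+$ outside $Z$ is not in $\Jcal^-(\supp J_-)$, and a point of $\supp J_-$ outside $Z$ is not in $\Jcal^+(\supp J_+)$. By \eqref{e:rho},
\[
\rho\big(J_+[1-\zeta],J_-\big)=0,\qquad\rho\big(J_+[\zeta],J_-[1-\zeta]\big)=0 .
\]
Therefore $C=R(s_VJ_-)+\kappa\rho(J_+[\zeta],J_-[\zeta])$, with all arguments supported in $U$. Theorem \ref{thm:algebra}(iii) gives $\hbar C\in\fA_V(U)$, and hence $C\in\fA_V(U)$. If $Z=\emptyset$ we take $\zeta=0$, and $s_VJ_-$ vanishes because it has empty support and degree $2$.
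\end{proof}

\subsection{The bulk differential}

For a relatively compact region $O$, put $\widehat O\doteq\Jcal^+(\ol O)\cap\Jcal^-(\ol O)$.

\begin{definition}
A \emph{bulk region} for $V$ is a relatively compact region $O$ with $\widehat O\cap N=\emptyset$. A sum $F=F_++F_-$ in $\fL$ is \emph{adapted to $O$} if $\supp F_+\gtrsim\ol O$ and $\ol O\gtrsim\supp F_-$.
\end{definition}

\begin{lemma}\label{lem:adapted}
Let $F\in\fL$ have no constant term, and let $\supp F\cap\widehat O=\emptyset$. Then $F$ can be written as a sum adapted to $O$. If $O'\Subset O$, it can be written as a sum adapted to $O'$ with $\supp F_-\subset\Jcal^-(O)$, and also as one with $\supp F_+\subset\Jcal^+(O)$.
\end{lemma}
\begin{proof}
We take $F_-=F[\psi]$ and $F_+=F[1-\psi]$. The compact sets $\supp F\cap\Jcal^-(\ol O)$ and $\supp F\cap\Jcal^+(\ol O)$ are disjoint. For the first claim, let $\psi$ be $1$ near the former and $0$ near the latter. For the second, let $\psi$ be $1$ near $\Jcal^-(\ol{O'})$ and supported in $\Jcal^-(O)$, and note that $\Jcal^-(O)\cap\Jcal^+(\ol{O'})\subset\widehat O$. The last claim is symmetric.
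\end{proof}

\begin{theorem}\label{thm:bulk}
Let $O$ be a bulk region, and choose a decomposition of $J$ adapted to $O$.
\begin{enumerate}[label=(\roman*)]
\item The restriction of $D$ to $\fA_V(O)$ is independent of this choice, preserves $\fA_V(O)$, and squares to zero.
\item $DR(F)=R(s_VF)$ for all $F\in\fM(O)$.
\item If $O'\subset O$ is Cauchy, then $(\fA_V(O'),D)\to(\fA_V(O),D)$ is a quasi-isomorphism of dg algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The causal complement $O^\perp$ of $\ol O$ is a region. By Theorem \ref{thm:algebra}(ii), $\fA_V(O^\perp)$ commutes with $\fA_V(O)$. For two adapted decompositions, $J_--J'_-=J'_+-J_+$ is supported in $O^\perp$. Hence $q_--q'_-\in\fA_V(O^\perp)$, which proves independence. The corner of an adapted decomposition also lies in $O^\perp$. So $C\in\fA_V(O^\perp)$ by Theorem \ref{thm:BFV}, and $D^2$ vanishes on $\fA_V(O)$ by \eqref{e:curved}.

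To show that $DY\in\fA_V(O)$ we may assume, by Theorem \ref{thm:algebra}(i), that $Y\in\fA_V(O')$ with $O'\Subset O$. We may then compute $DY$ using any decomposition adapted to $O'$. If $\supp J_-\subset\Jcal^-(O)$, then $q_-\in\fA(\Jcal^-(O))$ by Lemma \ref{lem:relS}, so $DY\in\fA(\Jcal^-(O))$. If instead $\supp J_+\subset\Jcal^+(O)$, then $q_+\in\fA(\Jcal^+(O))$, so $\Ad_S(DY)\in\fA(\Jcal^+(O))$ by \eqref{e:adv}. Lemma \ref{lem:adapted} provides both choices.

(ii) By \eqref{e:rho}, $\rho(J_+,F)=0$ and $R(FJ_-)=R(F)\star q_-$. Hence $\rho(J,F)=[q_-,R(F)]_\star$, and the claim is \eqref{e:Ward}.

(iii) By Theorem \ref{thm:algebra}(i), the reduction of the inclusion modulo $\lambda$ is $\Fcal(O')[\hbar]\to\Fcal(O)[\hbar]$, with differential $Q_0$. Apply Lemmas \ref{lem:free} and \ref{lem:adic}.
\end{proof}

Part (ii) is the interacting Ward identity of \cite[Theorem 10]{Fro19}; compare \cite[Lemma 5.1]{RS26}. We include it because it identifies $D$ as an extension of the bulk BV operator.

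\subsection{Independence of the smoothening}

\begin{theorem}\label{thm:smoothening}
Let $O$ be a bulk region for $V$, and let $V'$ be an interaction with $\supp(V'-V)\cap\widehat O=\emptyset$. Then $O$ is a bulk region for $V'$, and there is a unique $\CC[[\lambda]]$-linear map
\[
\beta_{V'V}\colon\fA_V(O)\to\fA_{V'}(O)\qquad\text{with}\qquad\beta_{V'V}(X_V^\chi)=X_{V'}^\chi
\]
for all dressings in $O$. It is an isomorphism of dg algebras, compatible with inclusions of regions. It satisfies $\beta_{V''V'}\beta_{V'V}=\beta_{V''V}$, and $\beta_{V'V}R_V=R_{V'}$ on $\fM(O)$.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{e:Jlocal}. Once existence is known, uniqueness, the composition law, bijectivity and compatibility with inclusions all follow from Theorem \ref{thm:algebra}(i). For the same reason, compatibility with $D$ need only be checked on $\fA_V(O')$ with $O'\Subset O$. By Lemma \ref{lem:adapted}, it is enough to treat two cases for $W=V'-V$.

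\emph{Case $\supp W\gtrsim\ol O$.} Lemma \ref{lem:dressing} gives $X_V^\chi=X_{V'}^\chi$, so $\beta_{V'V}$ is the identity. By Lemma \ref{lem:relS}, $R_V=R_{V'}$ on $\fM(\Jcal^-(O))$. Choose a decomposition of $J$ adapted to $O'$ with $\supp J_-\subset\Jcal^-(O)$. Setting $J'_-=J_-$ defines a decomposition of $J'$, which is adapted to $O'$ by \eqref{e:Jlocal}. Then $q'_-=q_-$, so the differentials agree.

\emph{Case $\ol O\gtrsim\supp W$.} Put $\beta_{V'V}=\Ad_{S(V')}^{-1}\Ad_{S(V)}$. For a dressing in $O$, the set $\supp\chi$ misses $\Jcal^-(\supp W)$. Hence $V'[1-\chi]=V[1-\chi]+W$, and Lemma \ref{lem:relS} gives
\[
S(V)^{-1}\star S(V')=S(V[1-\chi])^{-1}\star S(V'[1-\chi]).
\]
This shows that $\beta_{V'V}(X_V^\chi)=X_{V'}^\chi$. The same lemma gives $A_V=A_{V'}$ on $\fM(\Jcal^+(O))$, so $\beta_{V'V}R_V=R_{V'}$ there. Choose a decomposition of $J$ adapted to $O'$ with $\supp J_+\subset\Jcal^+(O)$, and set $J'_+=J_+$. This is again adapted to $O'$, and $q'_+=q_+$. By \eqref{e:adv}, $\beta_{V'V}$ intertwines the differentials.
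\end{proof}

We can now remove the boundary altogether. Let $\mathbf V$ be a local density on $M$ such that $V_f=\int f\mathbf V$ is an interaction for all $f\in C_c^\infty(M)$. We say that $\mathbf V$ has \emph{no bulk anomaly} if, for every $f$, the support of $\QME(V_f)$ misses the interior of $\{f=1\}$. This is implied by the modified quantum master equation of \cite{RS26}. For pure Yang--Mills theory it can be achieved by a choice of $\TT$ \cite{Hol08}.

\begin{corollary}\label{cor:net}
If $\mathbf V$ has no bulk anomaly, it determines a functor $O\mapsto(\fA_{\mathbf V}(O),D)$ from all regions of $M$ to topologically free dg algebras. Its reduction modulo $\lambda$ is the free net $(\Fcal(O)[\hbar],\star,Q_0)$. Algebras of causally disjoint regions commute, and Cauchy inclusions induce quasi-isomorphisms.
\end{corollary}
\begin{proof}
A relatively compact region $O'$ is a bulk region for $V_f$ whenever $f=1$ near $\widehat{O'}$. Theorem \ref{thm:smoothening} identifies the dg algebras $\fA_{V_f}(O')$ for all such $f$, compatibly with inclusions. Define $\fA_{\mathbf V}(O)$ as the $\lambda$-adic completion of their directed union over $O'\Subset O$. By Theorem \ref{thm:algebra}(i), this union is torsion-free with reduction $\Fcal(O)[\hbar]$. Its completion is therefore topologically free with the same reduction. Theorem \ref{thm:algebra}(ii) passes to the completion, and Lemmas \ref{lem:free} and \ref{lem:adic} give the last claim.
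\end{proof}

\subsection{The bulk--boundary correspondence}

Let $\fI=\Ical[\hbar][[\lambda]]$, and denote the quotient map $\fA\to\ol\fA\doteq\fA/\fI$ by $Y\mapsto\ol Y$. Elements of $\ol\fA$ are functionals of solutions of the gauge-fixed free equations, or equivalently of their Cauchy data. Thus $\ol\fA$ quantises the ghost-extended phase space, and it contains no antifields.

\begin{definition}
The \emph{quantum BFV operators} are $\Omega_\pm\doteq\ol{q_\pm}$. The \emph{BFV algebra} of a region $O$ is the image $\ol\fA_V(O)$ of $\fA_V(O)$ in $\ol\fA$.
\end{definition}

By Lemma \ref{lem:free}, $Q_0$ descends to an operator $\ol Q_0$ on $\ol\fA$, and $D$ descends to
\[
\ol D=\ol Q_0+\frac{1}{i\hbar}[\Omega_-,\cdot]_\star .
\]
In the minimal splitting $\ol Q_0=0$, and \eqref{e:MC} becomes $\Omega_-\star\Omega_-=i\hbar\,\ol C$.

\begin{theorem}\label{thm:main}
For every bulk region $O$ and every decomposition adapted to it, the quotient map
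\[
\big(\fA_V(O),D\big)\longrightarrow\big(\ol\fA_V(O),\ol D\big)
\]
is a quasi-isomorphism of dg algebras. If $O$ contains a Cauchy surface of $M$, then $\ol\fA_V(O)=\ol\fA$.
\end{theorem}
\begin{proof}
The map is surjective, and its kernel is the subcomplex $\fI_V(O)=\fA_V(O)\cap\fI$. This is $\lambda$-adically closed in $\fA$, and it contains $Y$ whenever it contains $\lambda Y$. Hence it is topologically free, and its reduction modulo $\lambda$ embeds into $\Ical(O)[\hbar]$.

The embedding is onto. Indeed, a dressing of $X\in\Ical(O)[\hbar]$ lies in $\fA_V(O)$ by Theorem \ref{thm:algebra}(i). It also lies in $\fI$, since it is conjugate to $X$ and $\Ical[\hbar]$ is a two-sided ideal. By Lemmas \ref{lem:free} and \ref{lem:adic}, $\fI_V(O)$ is acyclic, which proves the first claim.

If $O\subset M$ is Cauchy, then $\Fcal=\Fcal(O)+\Ical$. Dressing the first summand gives $\fA=\fA_V(O)+\fI+\lambda\fA$. By iteration and completeness, $\fA=\fA_V(O)+\fI$.
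\end{proof}

\section{BV-BFV on causal cylinders}

Suppose now that $M$ has a compact smooth spacelike Cauchy surface $\Sigma$. An interaction $V$ is a \emph{causal cylinder around $\Sigma$} if $N\cap\Sigma=\emptyset$. For example, $V_f$ is one if $\mathbf V$ has no bulk anomaly and $f=1$ near $\Sigma$. There is then a unique decomposition with $N_\pm\doteq\supp J_\pm\subset I^\pm(\Sigma)$, and its corner is empty. The set
\[
B\doteq M\setminus\big(\Jcal^+(N_+)\cup\Jcal^-(N_-)\big)
\]
is a region containing $\Sigma$. Every $O\Subset B$ is a bulk region, and the decomposition is adapted to it.

\subsection{Boundary operators and gluing}

\begin{theorem}\label{thm:cylinder}
Let $V$ be a causal cylinder.
\begin{enumerate}[label=(\roman*)]
\item The charge $q_\pm$ is supported in $\Jcal^\pm(N_\pm)\cap\supp V$, and $Q_0q_\pm\pm\kappa\,q_\pm\star q_\pm=0$.
\item The operator
\[
\widetilde QY\doteq Q_0Y+\kappa\big(q_+\star Y+(-1)^{|Y|}Y\star q_-\big)
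\]
satisfies $\widetilde Q^2=0$ and $\widetilde QS=0$. For $F\in\fM(B)$ we have $\widetilde Q\,\TT(e^{\kappa V}F)=\TT(e^{\kappa V}s_VF)$.
\item In the minimal splitting,
\[
\Omega_\pm\star\Omega_\pm=0,\qquad\Omega_+\star\ol S+\ol S\star\Omega_-=0 .
\]
For every $O\Subset B$ containing a Cauchy surface of $M$, there is an isomorphism of graded algebras
\[
H^\bullet\big(\fA_V(O),D\big)\cong H^\bullet\Big(\ol\fA,\tfrac1{i\hbar}[\Omega_-,\cdot]_\star\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lem:relS} and Theorem \ref{thm:BFV}, since $Z=\emptyset$. Equation \eqref{e:mQME} gives $\widetilde Q(S\star Y)=S\star DY$. So (ii) follows from \eqref{e:curved} with $C=0$, and from Theorem \ref{thm:bulk}(ii). For (iii), project (i) and \eqref{e:mQME} to the quotient, and apply Theorem \ref{thm:main}.
\end{proof}

Part (ii) refines \cite[Theorem 4.14]{RS26}. There the correction to $Q_0$ is multiplication by $R(J)$, which involves the interaction throughout the cylinder. Here each end carries its own solution of a master equation. The next result shows that this solution does not see the other end, which is what makes gluing possible.

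\begin{proposition}\label{prop:gluing}
Let $V_0$ be a causal cylinder around $\Sigma$, and let $W_\pm$ be interactions supported in $I^\pm(\Sigma)$. Then $V_\pm=V_0+W_\pm$ and $V=V_0+W_++W_-$ are causal cylinders around $\Sigma$, and
\begin{gather*}
S(V)=S(V_+)\star S(V_0)^{-1}\star S(V_-),\\
q_\pm(V)=q_\pm(V_\pm),\qquad q_\mp(V_\pm)=q_\mp(V_0).
\end{gather*}
With $U=S(V_0)^{-1}\star S(V_-)$, the incoming charges are gauge equivalent:
\[
q_-(V_-)=U^{-1}\star q_-(V_0)\star U+i\hbar\,U^{-1}\star Q_0U .
\]
\end{proposition}
\begin{proof}
The formula for $S(V)$ is \ref{T2}. By \eqref{e:Jlocal}, adding $W_\pm$ changes $J$ only in $I^\pm(\Sigma)$. It therefore preserves the cylinder property and leaves $J_\mp$ unchanged. By Lemma \ref{lem:relS} it also leaves $q_\mp$ unchanged. Finally, compute $Q_0U$ from \eqref{e:mQME} for $V_0$ and for $V_-$. The common outgoing charge cancels, leaving
\[
Q_0U=\kappa\big(q_-(V_0)\star U-U\star q_-(V_-)\big).\qedhere
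\]
\end{proof}

Geometrically, $V$ is glued from the cylinders $V_-$ and $V_+$ along their common collar $V_0$. Each of the three factors of $S(V)$ intertwines the charges on its two sides, and the charges of adjacent factors agree.

\subsection{Comparison with the CMR boundary action}

We work in the minimal splitting, and write $F_{(j)}$ for the part of $F$ of antifield number $j$. Let $\mathbf E_\alpha$ be the Euler--Lagrange expressions of $L_{00}+V_{(0)}$ at $\hbar=0$, with signs such that the classical Koszul differential sends $\ph^\ddagger_\alpha$ to $\mathbf E_\alpha$. Write $V_{(1)}=\int\ph^\ddagger_\alpha\xi^\alpha(\ph)$ modulo $\hbar$. At vanishing antifields, the densitised classical master equation near $\Sigma$ reads
\begin{equation}\label{e:dCME}
\mathbf E_\alpha\xi^\alpha=d\mathbf J,
\end{equation}
for a local form $\mathbf J$ of ghost degree $1$. The CMR boundary action, pulled back to bulk fields, is $L^\partial=\int_\Sigma\mathbf J$ \cite{CMR14,RS26}. We orient $\Sigma$ as the boundary of its past.

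A \emph{smoothened step} is a function $\eta\in C^\infty(M)$ that agrees with the characteristic function of $I^+(\Sigma)$ outside a compact set $\Gamma\subset B$. For $\chi\in C^\infty(M)$ put $G_\chi(\ph,\ph^\ddagger)\doteq V_{(1)}(\ph,\chi\ph^\ddagger)$. We define the \emph{renormalised boundary action}
\[
L^\partial_\hbar[\eta]\doteq\big(J_-+s_VG_{1-\eta}\big)_{(0)} .
\]

\begin{theorem}\label{thm:CMR}
Let $V$ be a causal cylinder in the minimal splitting. For every smoothened step, $L^\partial_\hbar[\eta]$ is a local functional supported in $\Gamma$, and
\begin{equation}\label{e:sharp}
\Omega_-=\ol{R\big(L^\partial_\hbar[\eta]\big)} .
\end{equation}
If \eqref{e:dCME} holds near $\Sigma$, then to all orders in $\lambda$
\[
\Omega_-\big|_{\hbar=0}=r_V^*L^\partial,\qquad\ol D\big|_{\hbar=0}=\lfloor r_V^*L^\partial,\cdot\,\rfloor .
\]
\end{theorem}
\begin{proof}
The operator $Q_0=\delta_0$ lowers antifield number by one, and $\TT$ preserves it. Since \ref{T4} determines the $\ell_n$ recursively, each $\ell_n$ lowers antifield number by one. Consequently
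\[
-J_{(0)}=\sum_{n\geq0}\frac1{n!}\ell_{n+1}(V_{(0)},\dots,V_{(0)},V_{(1)})=(s_VV_{(1)})_{(0)} .
\]
As $G_\eta+G_{1-\eta}=V_{(1)}$, we obtain a second expression $L^\partial_\hbar[\eta]=-(J_++s_VG_\eta)_{(0)}$. The first expression is supported in $\supp(1-\eta)$, which contains $N_-$. The second is supported in $\supp\eta$, which contains $N_+$. The intersection of these two sets lies in $\Gamma$.

By \ref{T1}, $\ol{R(F)}=0$ if every term of $F$ contains an antifield. In particular $\ol{\rho(J,G_\chi)}=0$. Since $\ol Q_0=0$, equation \eqref{e:Ward} gives $\ol{R(s_VG_\chi)}=0$. This proves \eqref{e:sharp}.

Let \eqref{e:dCME} hold on an open neighbourhood $B'\subset B$ of $\Sigma$, and choose $\eta$ with $\Gamma\subset B'$. Modulo $\hbar$ we have $(s_VG_\chi)_{(0)}=\int\chi\,\mathbf E_\alpha\xi^\alpha$. Hence, modulo $\hbar$,
\[
L^\partial_\hbar[\eta]-\int d\eta\wedge\mathbf J=(J_-)_{(0)}+\int\big((1-\eta)\,\mathbf E_\alpha\xi^\alpha-d\eta\wedge\mathbf J\big).
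\]
The left-hand side is supported in $B'$. On $B'$ the last integrand equals $d((1-\eta)\mathbf J)$, so the right-hand side is supported outside $B'$. Both sides have degree $1$, and so both vanish.

By \eqref{e:sharp} and \ref{T3}, the value of $\Omega_-|_{\hbar=0}$ on a free solution $\ph$ is $\int d\eta\wedge\mathbf J(r_V\ph)$. By \eqref{e:dCME}, the form $\mathbf J(r_V\ph)$ is closed on $B'$. Stokes' theorem turns the integral into $\int_\Sigma\mathbf J(r_V\ph)$. The formula for $\ol D$ follows.
\end{proof}

The left-hand side of \eqref{e:sharp} does not depend on $\eta$. The limit in which $d\eta$ concentrates on $\Sigma$ therefore exists in $\ol\fA$ at every order in $\hbar$ and $\lambda$.

\subsection{Example of Abelian Yang--Mills theory}

We use the conventions of \cite[Section 5.3]{RS26}, on a spacetime with compact Cauchy surfaces and Hodge operator $*$. The interaction and the current are
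\[
V=\lambda\int f\,\big({*A^\ddagger}\wedge dc+b\,\bar c^{\,\ddagger}\big),\qquad\mathbf J_{YM}=c\,d{*dA}+b\,{*dc},
\]
with $f=1$ near $\Sigma$. We normalise $\TT$ to be the identity on local functionals, and to be given by Feynman contractions on products of functionals that are at most linear in $\ph$.

The interaction is linear in $\ph$, and no field occurs in it together with its own antifield. So there is no anomaly, and $\{V,V\}=0$. Thus $J=-\delta_0V=\lambda\int df\wedge\mathbf J_{YM}$. Every term of $V$ contains an antifield, so $\ol{R(F)}=\ol F$ for local $F$. Since $\mathbf J_{YM}$ is closed on solutions,
\[
\Omega_-=\lambda L^\partial_{YM},\qquad L^\partial_{YM}=\int_\Sigma\big(c\,d{*dA}+b\,{*dc}\big),
\]
exactly, and for every $f$.

Let $\mathsf W$ denote Weyl ordering, which sends a product of smeared fields to their graded-symmetrised $\star$-product. On linear functionals the derivation $\frac1{i\hbar}[\Omega_-,\cdot]_\star$ is the Peierls bracket with $\Omega_-$. It preserves them, because $\Omega_-$ is quadratic. Hence
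\[
\tfrac1{i\hbar}[\Omega_-,\mathsf W(F)]_\star=\lambda\,\mathsf W\big(\lfloor L^\partial_{YM},F\rfloor\big)
\]
for every polynomial $F$ in smeared fields. The bracket on the right is the one matched with the CMR operator in \cite[Theorem 5.8]{RS26}. In Weyl ordering, the commutator equals that bracket without taking $\hbar\to0$ or sharpening $f$.

\subsection{Comparison with the interacting BRST charge}\label{sec:BRST}

Equation \eqref{e:sharp} exhibits $\Omega_-$ as an interacting BRST charge in the sense of \cite{Hol08}, with a particular renormalisation of the current. Hollands proved nilpotency of that charge for Yang--Mills theory. Taslimi Tehrani gave a model-independent proof under the vanishing of a local BRST cohomology group \cite{TT17}. Both arguments are on-shell and use a compact Cauchy surface. Theorem \ref{thm:BFV} holds off-shell, allows arbitrary dependence on antifields and hence open gauge algebras, and computes the obstruction when there is a corner. In particular, it settles the expectation stated in \cite[Section 5.4]{RS26}.

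That the commutator with the charge implements $s_V$ on interacting fields is known in various forms \cite{Hol08,Rej15,TT17,Fro19,RS26}. This gives a map from bulk cohomology to the cohomology of the charge. Theorem \ref{thm:main} shows that the map is an isomorphism once the multilocal observables are completed to $\fA_V(O)$. On a causal cylinder, every class in the cohomology of the charge thus has an off-shell bulk representative localised arbitrarily close to $\Sigma$, unique up to a coboundary localised there.

All our statements concern formal power series with polynomial coefficients. We have not addressed positivity of the physical state space, or identified $C$ with a codimension-two action in the sense of \cite{CMR14}. Nor does Theorem \ref{thm:CMR} compare the higher $\hbar$-corrections of $\Omega_-$ with the diagrams of \cite{CMR18}, which are constructed for topological theories outside the Lorentzian setting.

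\appendix

\section{More on the free complex}\label{app}

We prove Lemma \ref{lem:free}, using the type of homotopy employed in \cite{BMS24,HRV23}.

\begin{proof}[Proof of Lemma \ref{lem:free}]
Let $O'\subset O$ be Cauchy; the case $O'=O$ is allowed. Choose Cauchy surfaces $\Sigma_\pm$ of $O'$ with $\Sigma_+\subset I^+(\Sigma_-)$. By causal convexity they are also Cauchy surfaces of $O$, and the strip between them lies in $O'$. Take a partition of unity $\chi_++\chi_-=1$ on $O$ with $\supp\chi_\pm\subset I^\pm(\Sigma_\mp)$. On linear functionals supported in $O$, define
\[
h\,\ph(u)\doteq\ph^\ddagger\big(\chi_-\Delta^Ru+\chi_+\Delta^Au\big),\qquad h\,\ph^\ddagger(v)\doteq0 .
\]
The new test section has compact support in $O$. The chain map $\pi\doteq1-\delta_0h-h\delta_0$ is given by
\[
\pi\,\ph(u)=\ph\big([P,\chi_+]\Delta u\big),\qquad\pi\,\ph^\ddagger(v)=0,
\]
and it takes values in functionals supported in $O'$.

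Both $h$ and $\pi$ can be applied to a single variable of a kernel $t_n$ of an element of $\Fcal(O)$. By the composition rule for wavefront sets \cite[Theorems 8.2.9 and 8.2.13]{Hor90} and our assumption on $\Delta^{R/A}$, a tuple in the new wavefront set comes from a tuple in $\WF(t_n)$ by at most transporting one null covector along its geodesic. This preserves time orientation, so the new kernel again satisfies the condition defining $\Fcal$. On kernels in $n$ variables put
\[
\Pi\doteq\pi^{\otimes n},\qquad H\doteq\mathrm{Sym}\circ\sum_{j=1}^n\pi^{\otimes(j-1)}\otimes h\otimes1^{\otimes(n-j)} .
\]
Since $\delta_0$ commutes with $\pi$ and with symmetrisation, a telescoping sum gives
\begin{equation}\label{e:homotopy}
1-\Pi=\delta_0H+H\delta_0\qquad\text{on }\Fcal(O).
\end{equation}

Let $\Fcal^\ddagger$ be the space of functionals that vanish at $\ph^\ddagger=0$. Clearly $\Fcal^\ddagger+\delta_0\Fcal\subset\Ical$, and $H$ takes values in $\Fcal^\ddagger$. As $\Pi$ takes values in $\Fcal(O')$, equation \eqref{e:homotopy} gives $\Fcal(O)=\Fcal(O')+\Ical(O)$.

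Next, $\Pi$ annihilates $\Ical(O)$. To see this, let $\ph$ be compactly supported in $O$. The formula $\tilde\ph(u)=\ph([P,\chi_+]\Delta u)$ defines a smooth solution $\tilde\ph$ on all of $M$, because $\Delta P=0$. For $F\in\Ical(O)$ we get $(\Pi F)(\ph,\ph^\ddagger)=F(\tilde\ph,0)=0$. Thus $H$ contracts $(\Ical(O),\delta_0)$.

For $O=M$ this shows that $\Ical=\Fcal^\ddagger+\delta_0\Fcal^\ddagger$. The space $\Fcal^\ddagger[\hbar]$ is a two-sided $\star$-ideal and $\delta_0$ is a derivation of $\star$, so $\Ical[\hbar]$ is a two-sided ideal. It is stable under $\gamma_0$, which preserves $\Fcal^\ddagger$ and anticommutes with $\delta_0$.

Let $F\in\Ical(O)$ be $Q_0$-closed, and let $F_{(j)}$ be its part of lowest antifield number. Then $F_{(j)}\in\Ical(O)$ and $\delta_0F_{(j)}=0$. Hence $F-Q_0HF_{(j)}$ is a cocycle in $\Ical(O)$ whose parts all have antifield number greater than $j$. The polynomial order does not increase, and it bounds the antifield number. The procedure therefore terminates, and $(\Ical(O),Q_0)$ is acyclic.

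Finally, $\Fcal(O)/\Fcal(O')\cong\Ical(O)/\Ical(O')$ is a quotient of an acyclic complex by an acyclic subcomplex. So $\Fcal(O')\to\Fcal(O)$ is a quasi-isomorphism.
\end{proof}

\end{document}
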